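\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,bm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\cL}{\mathscr{L}}
\allowdisplaybreaks

\begin{document}

\title{\bfseries The Least Favorable Gaussian Dependence for Heavy-Tailed Combination Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
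Heavy-tailed combination tests are applied at fixed significance levels to many p-values with unknown correlation. Their guarantees, however, mostly concern vanishing levels, with the number of p-values fixed or the correlation restricted. We determine exactly the worst-case null distribution of such tests over all Gaussian copulas, all dimensions and all weights. The result holds at every level, for every transformation that is a mixture of one-sided normal likelihood ratios. This class contains transformations of every tail index. We prove that equicorrelation is least favorable, so the smallest valid critical value is the solution of a one-dimensional maximization. It is finite if and only if the transformation has a finite mean. The formula extends additively to unequal transformations, where it gives the worst-case Value-at-Risk of a granular portfolio under an unknown Gaussian copula. It also characterizes the tests that need no correction for dependence, and yields non-asymptotic bounds for the harmonic mean and Cauchy tests. The proof rests on a new inequality for Neyman--Pearson regions of Gaussian mixtures, which combines Ehrhard's inequality with a Perron--Frobenius argument.
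\end{abstract}

\section{Introduction}

\subsection{Background}
A heavy-tailed combination test maps each p-value to a heavy-tailed score and rejects the global null when the average score is large. The Cauchy combination test \citep{liu2020}, the harmonic mean p-value \citep{wilson2019} and the generalized means of \citet{vovk2020} all have this form. They are popular because they can be run without estimating the dependence among the p-values.

Most of the supporting theory lets the level $\alpha$ tend to zero. Validity in this sense was first proved under asymptotic independence \citep{liu2020,fang2023,gui2025a}, and then under multivariate regular variation \citep{gui2025b,chakraborty2025}. In particular, \citet{gui2025b} show that, for a fixed number $n$ of p-values, the limiting error and power depend on the transformation only through its tail index $\gamma$, and that $\gamma=1$ is the best valid choice. They leave non-asymptotic bounds and growing $n$ as open problems. \citet{yang2026} allow $n$ to grow at a small polynomial rate when the correlations are bounded away from $\pm1$. At a fixed level, \citet{ota2026} shows that the size of the Cauchy test can approach $1/2$ for equicorrelated normal statistics. Thus the approximation can fail badly within the model for which it was designed.

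Sharp guarantees at fixed levels are available when the dependence is arbitrary \citep{vovk2020,vovk2022}, but they pay for couplings that jointly normal statistics cannot produce. For Gaussian dependence, exact extremal results cover a few special statistics: the largest absolute value \citep{sidak1967}, quadratic forms \citep{szekely2003}, and, through \citet{gozlan2017}, lognormal averages with one common volatility. This leaves a basic question. Given a transformation and a level, which correlation structure is the worst, and what is the smallest critical value that protects against all of them?

\subsection{Our contributions}
We answer this question for transformations $g$ that are mixtures of one-sided normal likelihood ratios. Let $Z_i$ be the normal score of the $i$th p-value, and let $N$ be standard normal. Our main result is the identity
\begin{equation}\label{eq:intro}
\sup_{n,\,\mathbf w,\,\Sigma}\ Q_{1-\alpha}\Big(\sum_{i=1}^n w_i\,g(Z_i)\Big)
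=\sup_{0\le r\le1}\ \E\, g\big(rz_\alpha+\sqrt{1-r^2}\,N\big),\qquad 0<\alpha<1 .
\end{equation}
Here $Q_{1-\alpha}$ is the $(1-\alpha)$-quantile, and the supremum on the left runs over all dimensions, weights and correlation matrices. The right side comes from the model in which all correlations equal $r^2$. No block, hierarchical or multi-factor structure is worse than the worst single common factor.

The identity gives a combined p-value that is valid without approximation and cannot be improved by recalibration. It also locates a phase transition. For Pareto-type transformations with tail index $\gamma>1$, the least favorable correlation lies strictly between $0$ and $1$ at moderate levels, and equals $1$ below an explicit level. In the second regime no correction for dependence is needed. We give a transformation with $\gamma=1$ for which this is so at every $\alpha\le0.05$.

The closest earlier result is the deviation inequality of \citet{gozlan2017} for log-convex functions of a Gaussian vector. For $\alpha\le1/2$, it bounds the left side of \eqref{eq:intro} by $e^{z_\alpha^2/2}\,\E g(N)$. That bound uses only the mean of $g$, and for tail index $\gamma>1$ it has the wrong exponential order. We share with their proof the use of Ehrhard's inequality. The new step is to deform the acceptance region by reweighting every mixture component at its own rate, the rates being a Perron--Frobenius eigenvector.

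\subsection{Notations}
We write $\varphi$, $\Phi$ and $\Pb=1-\Phi$ for the standard normal density, distribution function and survival function, and $z_\alpha=\Pb^{-1}(\alpha)$. For a random variable $S$, let $Q_{1-\alpha}(S)=\inf\{y:\Pr(S>y)\le\alpha\}$. Let $x^+=\max(x,0)$ and $x\wedge y=\min(x,y)$. A weight vector $\mathbf w$ has positive entries that sum to one. Correlation matrices may be singular. Finally,
\[
k_z(t)=\exp(tz-t^2/2),
\]
so that $k_z(t)\le e^{(z^+)^2/2}$ for $t\ge0$. All proofs are in the Supplementary Information.

\section{Combination tests with likelihood-ratio transformations}

Let $P_1,\dots,P_n$ be p-values and let $Z_i=\Pb^{-1}(P_i)$. Under the global null we assume that
\[
\mathbf Z=(Z_1,\dots,Z_n)\sim \mathrm N(\mathbf 0,\Sigma)
\]
for an unknown correlation matrix $\Sigma$. That is, the p-values are uniform and have a Gaussian copula, as they do for one-sided tests based on jointly normal statistics.

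\begin{defn}[Likelihood-ratio transformation]
Let $\cL$ be the class of functions
\[
g(x)=\int_{[0,\infty)}e^{\lambda x-\lambda^2/2}\,\pi(\mathrm d\lambda),\qquad x\in\R,
\]
where $\pi$ is a non-negative measure with $\pi((0,\infty))>0$ such that $g$ is finite everywhere.
\end{defn}

Each $g\in\cL$ is positive, continuous and strictly increasing, and $\E g(N)=\pi([0,\infty))$, which may be infinite. If $\pi$ is a probability measure, then $g(Z_i)$ is a Bayes factor and an e-value \citep{vovk2021}. For $r\in[0,1]$, define
\begin{equation}\label{eq:T}
T_rg(z)=\E\, g\big(rz+\sqrt{1-r^2}\,N\big)=\int k_z(r\lambda)\,\pi(\mathrm d\lambda).
\end{equation}

\begin{defn}[Gaussian-calibrated combination test]\label{def:test}
Given $g\in\cL$ and weights $\mathbf w$, let
\[
S=\sum_{i=1}^nw_i\,g(Z_i),\qquad c_g(\alpha)=\sup_{0\le r\le1}T_rg(z_\alpha).
\]
The test rejects at level $\alpha$ when $S>c_g(\alpha)$. Its combined p-value is
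\[
P_{\mathrm{comb}}=\inf\{\alpha\in(0,1):S>c_g(\alpha)\},\qquad\text{with }\inf\emptyset=1 .
\]
\end{defn}

The critical value does not involve $n$, $\mathbf w$ or $\Sigma$. It is non-increasing in $\alpha$, and it equals $\E g(N)$ for $\alpha\ge1/2$.

\begin{exmp}[Lognormal transformation]\label{ex:lognormal}
For $g(x)=e^{\lambda x}$ with $\lambda>0$ and for $\alpha\le1/2$, maximizing \eqref{eq:T} gives
\[
c_g(\alpha)=\begin{cases}e^{\lambda z_\alpha},&\lambda\le z_\alpha,\\ e^{(\lambda^2+z_\alpha^2)/2},&\lambda>z_\alpha.\end{cases}
\]
\end{exmp}

\begin{exmp}[Pareto-type transformations]\label{ex:pareto}
For $\gamma>0$, let
\[
g_\gamma(x)=\int_0^\infty\lambda^{1/\gamma}e^{\lambda x-\gamma\lambda^2/2}\intd\lambda .
\]
By Laplace's method, $g_\gamma(x)\sim C_\gamma\Pb(x)^{-1/\gamma}$ as $x\to\infty$, for a constant $C_\gamma>0$. Hence $g_\gamma(Z_i)$ is a multiple of the Pareto score $P_i^{-1/\gamma}$ to first order, and it has tail index $\gamma$. Its mean is finite if and only if $\gamma>1$.
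\end{exmp}

\begin{exmp}[Tail index one with a finite mean]\label{ex:star}
Let
\[
g_*(x)=\int_{1/2}^\infty\lambda^{-2}e^{\lambda x-\lambda^2/2}\intd\lambda .
\]
Then $g_*(x)\sim x^{-3}/\Pb(x)$ as $x\to\infty$. The score $g_*(Z_i)$ has tail index $1$ and mean $2$.
\end{exmp}

\section{Acceptance regions of Gaussian mixtures}

Let $X$ be a standard normal vector in $\R^d$. For $v\in\R^d$, let $L_v(x)=\exp(\langle v,x\rangle-\|v\|^2/2)$ be the likelihood ratio of $X+v$ to $X$. Every Gaussian copula can be represented as $Z_i=\langle u_i,X\rangle$ with unit vectors $u_i$. The statistic $S$ is then a mixture of the functions $L_{\lambda u_i}(X)$, and its acceptance region is a convex Neyman--Pearson region.

The following inequality bounds the critical value of such a region in terms of its type-II errors against the individual mixture components.

\begin{thm}\label{thm:key}
Let $F=\sum_{j=1}^m\mu_jL_{v_j}$, where all $\mu_j>0$ and the $v_j$ are not all zero. Let $K=\{x:F(x)\le y\}$, and suppose that $\Pr(X\in K)=\Phi(z)$ with $0\le z<\infty$. Define $a_j$ by $\Pr(X+v_j\in K)=\Phi(a_j)$. Then there is a real number $b\le z$ such that
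\begin{equation}\label{eq:key}
y\le\sum_{j=1}^m\mu_j\,\frac{\varphi(a_j\wedge b)}{\varphi(b)} .
\end{equation}
\end{thm}

If all $v_j$ point in one direction, then $K$ is a half-space, $a_j=z-\|v_j\|$, and equality holds with $b=z$. For general $K$, Ehrhard's inequality bounds each component along any reweighting of the mixture by a moving half-space. These half-spaces move at different speeds. We choose the reweighting so that all of them correspond to one common threshold $b$, and this choice is an eigenvalue problem for a non-negative matrix.

The components that belong to one p-value lie on one ray. The next result shows that a single correlation parameter controls a whole ray.

\begin{prop}\label{prop:ray}
Let $K$ be a closed convex set with $\Pr(X\in K)=\Phi(z)$, where $0\le z<\infty$. Let $u$ be a unit vector and put $\psi(\lambda)=\Phi^{-1}\big(\Pr(X+\lambda u\in K)\big)$. For every $b\le z$ there is an $r\in[0,1]$ such that
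\[
\frac{\varphi(\psi(\lambda)\wedge b)}{\varphi(b)}\le k_z(r\lambda)\qquad\text{for all }\lambda\ge0 .
\]
\end{prop}

\section{Combination test under Gaussian copula}

\subsection{Validity}
We state the main bound for transformations that may differ across the p-values.

\begin{thm}\label{thm:valid}
Let $g_1,\dots,g_n\in\cL$. For every weight vector $\mathbf w$, every correlation matrix $\Sigma$ and every $\alpha\in(0,1)$,
\[
\Pr\Big(\sum_{i=1}^nw_i\,g_i(Z_i)>\sum_{i=1}^nw_i\,c_{g_i}(\alpha)\Big)\le\alpha .
\]
In particular, the combined p-value of Definition~\ref{def:test} satisfies $\Pr(P_{\mathrm{comb}}\le\alpha)\le\alpha$.
\end{thm}

At $\alpha=1/2$ the theorem says that the median is at most the mean, which \citet{kwapien1994} proved for all convex functions of a Gaussian vector. When all $g_i(x)=e^{\lambda x}$ with a common $\lambda\ge z_\alpha\ge0$, it is the bound of \citet{gozlan2017}.

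\begin{rem}
The bound is uniform in $\Sigma$, so it also holds under every mixture of Gaussian copulas. This includes asymptotically dependent models, such as a mixture of independence and perfect dependence. For two-sided tests, one can apply the theorem to $(\mathbf Z,-\mathbf Z)$. The score $\{g(Z_i)+g(-Z_i)\}/2$ is then valid with the same critical value $c_g(\alpha)$.
\end{rem}

\subsection{The least favorable dependence}
The bound is approached by one-factor models. Let $W$ and $\varepsilon_{il}$ be independent standard normal variables.

\begin{thm}\label{thm:sharp}
Let $g_1,\dots,g_n\in\cL$, let $\alpha\in(0,1)$, and let $y<\sum_iw_ic_{g_i}(\alpha)$. There are $r_1,\dots,r_n\in[0,1]$ such that $Z_{il}=r_iW+\sqrt{1-r_i^2}\,\varepsilon_{il}$ satisfies
\[
\Pr\Big(\sum_{i=1}^n\frac{w_i}{m}\sum_{l=1}^mg_i(Z_{il})>y\Big)>\alpha\qquad\text{for all large }m .
\]
Consequently, for every $g\in\cL$, every $\alpha\in(0,1)$ and every $y\in\R$,
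\begin{equation}\label{eq:exact}
\sup_{n,\mathbf w,\Sigma}Q_{1-\alpha}(S)=c_g(\alpha),\qquad
\sup_{n,\mathbf w,\Sigma}\Pr(S>y)=\inf\{\alpha'\in(0,1):c_g(\alpha')\le y\}.
\end{equation}
Both suprema are unchanged if they are restricted to equal weights and equicorrelated $\Sigma$. The critical value $c_g(\alpha)$ is finite if and only if $\E g(N)<\infty$.
\end{thm}

Thus $g_\gamma$ has a dimension-free calibration exactly when $\gamma>1$. At $\gamma=1$ the tail index does not decide the matter, since $g_*$ has one and $g_1$ does not.

\begin{rem}[Risk aggregation]
Suppose that losses $g_i(Z_i)$ have known marginals and an unknown Gaussian copula. Theorems~\ref{thm:valid} and~\ref{thm:sharp} show that $\sum_iw_ic_{g_i}(\alpha)$ is the worst-case Value-at-Risk when each position can be split into many small ones. For lognormal losses with unequal volatilities, it is explicit by Example~\ref{ex:lognormal}. The functional $c_g$ therefore plays the role that Expected Shortfall plays under arbitrary dependence \citep{embrechts2015}. One-factor conditional means such as \eqref{eq:T} are standard as approximations and as convex-order lower bounds \citep{kaas2000,gordy2003}. Here their supremum is an upper bound for every correlation matrix.
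\end{rem}

Convexity of the transformation alone is not enough for \eqref{eq:exact}.

\begin{prop}\label{prop:counter}
Let $\alpha\le0.01$ and $h(x)=(x-t)^+$. For all large $t$, there is an $n$ such that independent scores satisfy
\[
Q_{1-\alpha}\Big(\frac1n\sum_{i=1}^nh(Z_i)\Big)>\sup_{0\le r\le1}\E\, h\big(rz_\alpha+\sqrt{1-r^2}\,N\big).
\]
\end{prop}

\subsection{Tests that need no correction}
The \emph{uncorrected} test rejects when $S>g(z_\alpha)$, which is the critical value for a single p-value. It has size exactly $\alpha$ when all p-values coincide, whereas the Bonferroni test then has size $\alpha/n$. By Theorem~\ref{thm:sharp}, the uncorrected test is valid for all $n$, $\mathbf w$ and $\Sigma$ if and only if $r=1$ maximizes $T_rg(z_\alpha)$. We work this out for Examples~\ref{ex:pareto} and~\ref{ex:star}.

\begin{prop}\label{prop:examples}
Let $\alpha<1/2$ and $z=z_\alpha$.
\begin{enumerate}[label=(\roman*)]
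\item Let $\gamma>1$, $\beta=1+1/\gamma$ and $H(x)=\int_0^\infty\lambda^{\beta-1}e^{\lambda x-\lambda^2/2}\intd\lambda$. Then
\[
c_{g_\gamma}(\alpha)=(\gamma-1)^{-\beta/2}\max_{0\le t\le\gamma^{-1/2}}(1-t^2)^{\beta/2}H(tz).
\]
The least favorable $r$ is unique and positive. It equals $1$ if and only if
\begin{equation}\label{eq:transition}
\sqrt\gamma\,z\,\frac{H'(z/\sqrt\gamma)}{H(z/\sqrt\gamma)}\ge\frac{\gamma+1}{\gamma-1},
\end{equation}
and this holds whenever $z^2\ge(\gamma+1)/(\gamma-1)$.
\item If $\alpha\le0.05$, then $c_{g_*}(\alpha)=g_*(z)$.
\end{enumerate}
\end{prop}

For instance, $g_\gamma$ needs no correction at $\alpha=0.05$ if $\gamma\ge2.2$, and at $\alpha=5\times10^{-8}$ if $\gamma\ge1.08$. For fixed $\gamma>1$ and small $\alpha$, the exact critical value is of order $\alpha^{-1/\gamma}$. The mean-based bound $e^{z_\alpha^2/2}\,\E g_\gamma(N)$ is of order $\alpha^{-1}$ up to a logarithmic factor.

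\begin{rem}[Comparison with the Bonferroni test]
With equal weights, the uncorrected $g_*$ test is a heavy-tailed combination test with $\gamma=1$ in the sense of \citet{gui2025b}. Their power theorems therefore apply. For fixed $n$ and $\alpha\to0$, under their assumptions, the test has the same limiting scaled power as the harmonic mean and is at least as powerful as Bonferroni. Proposition~\ref{prop:examples}(ii) adds validity at all usual levels, for every $n$ and $\Sigma$. The price is the factor $x^{-3}$ in Example~\ref{ex:star}, which weakens the test against a single signal when $\log n$ is comparable to $\log(1/\alpha)$.
\end{rem}

\subsection{Harmonic mean and Cauchy tests}
A transformation outside $\cL$ can be handled by majorization. The majorant is needed only up to the point where one score alone forces a rejection, and this is where the dimension enters. Let
\[
\kappa(z)=\sup_{\ell>0}\frac2{\ell^2}\int_0^\ell t\,k_z(t)\intd t .
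\]

\begin{cor}\label{cor:hmp}
Let $\alpha\le1/2$ and $y\ge2$. Put $x=\Pb^{-1}(1/(ny))$ and $D=\sqrt{1+x}$. If
\begin{equation}\label{eq:hmp}
y\ge\frac12\Big(1+\frac1D\Big)(x+D)^2\kappa(z_\alpha)+2(1+D)e^{z_\alpha^2/2},
\end{equation}
then $\Pr\big(n^{-1}\sum_i1/P_i>y\big)\le\alpha$ for every $\Sigma$. As a consequence, if $\alpha\to0$ and $\log n=o(\log(1/\alpha))$, the equally weighted harmonic mean and Cauchy tests have size at most $(1+o(1))\alpha$, uniformly in $\Sigma$. This consequence holds for both one-sided and two-sided p-values.
\end{cor}

For Gaussian copulas, this confirms the validity part of the conjecture of \citet{gui2025b} that $n$ may grow slowly as $\alpha$ decreases.

\section{Discussion}
Within the class $\cL$, the search over all Gaussian dependence structures reduces to a search over one correlation coefficient. Which coefficient is worst depends on the level and on the whole shape of the transformation, and not only on its tail index.

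The exact formula has three limitations. First, it does not cover every transformation. The Pareto and Cauchy scores are not in $\cL$, so for them we obtain upper bounds only. Proposition~\ref{prop:counter} shows that some restriction beyond convexity is necessary, but we do not know the largest class for which \eqref{eq:exact} holds. Second, the worst case is taken over all dimensions. It is attained for each $n$ when $r=1$ is least favorable, and otherwise it may be conservative for small $n$. Third, the bound is sharp for one-sided p-values. It remains valid for two-sided tests, but we do not claim that it is sharp there. Our argument also does not extend directly to $t$ copulas, because it uses the fact that an exponential tilt of a Gaussian measure is a translation.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
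\begin{center}
\Large\bfseries Supplementary Information
\end{center}

\section{Additional background}
We use two classical results.

\medskip\noindent\textbf{Ehrhard's inequality} \citep{ehrhard1983}. Let $X$ be a normal vector in $\R^d$ with identity covariance and any mean. For closed convex sets $A$ and $B$ of positive measure and for $t\in[0,1]$,
\[
\Phi^{-1}\big(\Pr(X\in(1-t)A+tB)\big)\ge(1-t)\,\Phi^{-1}\big(\Pr(X\in A)\big)+t\,\Phi^{-1}\big(\Pr(X\in B)\big).
\]
Hence, if $\{(x,\theta):x\in K_\theta\}$ is closed and convex, then $\theta\mapsto\Phi^{-1}(\Pr(X\in K_\theta))$ is concave on the convex set where $\Pr(X\in K_\theta)>0$.

\medskip\noindent\textbf{Perron--Frobenius theorem} \citep[Theorem 8.3.1]{horn2013}. The spectral radius of a square matrix with non-negative entries is an eigenvalue, with a non-zero eigenvector whose entries are non-negative.

\medskip
We also note that the function $F$ of Theorem~\ref{thm:key} is real analytic and unbounded. Its level sets are therefore null, and $F(X)$ has a continuous distribution.

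\section{Proofs of theoretical results}

\subsection{Proof of Theorem~\ref{thm:key}}
\begin{proof}
\textbf{Step 1: tangent bounds.}
For $\theta\in\R^m$, define
\[
F_\theta=\sum_{l=1}^m\mu_le^{-\theta_l}L_{v_l},\qquad K_\theta=\{F_\theta\le y\},\qquad A_j(\theta)=\Phi^{-1}\big(\Pr(X+v_j\in K_\theta)\big).
\]
The function $F_\theta(x)$ is a sum of exponentials of affine functions of $(x,\theta)$, so it is jointly convex. By Ehrhard's inequality, each $A_j$ is concave where it exceeds $-\infty$. Since $F_\theta$ is continuous and unbounded, $A_j<\infty$ everywhere. Since $K$ has positive measure and $\{F=y\}$ is null, some point satisfies $F<y$. Thus $K_\theta$ has an interior point for $\theta$ near $\mathbf0$, and $A_j$ is finite there.

It follows that $A_j$ has a supergradient at $\mathbf0$, where $A_j(\mathbf0)=a_j$. Taking these supergradients as the rows of a matrix $M$, we have
\begin{equation}\label{eq:tangent}
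\Pr(X+v_j\in K_\theta)\le\Phi\big(a_j+(M\theta)_j\big)\qquad\text{for all }\theta\in\R^m\text{ and all }j .
\end{equation}

All entries of $M$ are strictly positive. To see this, let $\mathbf e_l$ be the $l$th unit vector and let $x_0$ be a boundary point of $K$. Then $F_{\mathbf e_l}(x_0)<F(x_0)=y$, and $x_0$ is a limit of points with $F>y$. So the open set $\{F_{\mathbf e_l}<y<F\}$ is not empty. Since also $K\subseteq K_{\mathbf e_l}$, we get $a_j<A_j(\mathbf e_l)\le a_j+M_{jl}$.

\medskip\noindent\textbf{Step 2: choice of the direction.}
For $b\in\R$, consider the non-negative matrix
\[
B(b)=\operatorname{diag}\big((b-a_1)^+,\dots,(b-a_m)^+\big)\,M .
\]
Its spectral radius is continuous in $b$ and vanishes at $b=\min_ja_j$. It tends to infinity with $b$, because it is at least the largest diagonal entry. Fix $b$ at which the spectral radius equals $1$, and let $\sigma\ne\mathbf0$ be a non-negative eigenvector. Put $s_j=(M\sigma)_j$. Then
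\begin{equation}\label{eq:eigen}
s_j>0,\qquad\sigma_j=s_j\,(b-a_j)^+\qquad\text{for all }j .
\end{equation}
Let $J=\{j:a_j<b\}$, which is the set of $j$ with $\sigma_j>0$.

\medskip\noindent\textbf{Step 3: integration along this direction.}
Let $G(\tau)=\E\big(y-F_{\tau\sigma}(X)\big)^+$ for $\tau\in\R$. For each $x$, the function $F_{\tau\sigma}(x)$ is smooth and strictly decreasing in $\tau$. Recall that $\E[L_v(X)1_{\{X\in A\}}]=\Pr(X+v\in A)$. By Tonelli's theorem and \eqref{eq:tangent}, for $-\infty\le\tau_0<\infty$,
\begin{align}
G(\infty)-G(\tau_0)&=\sum_{j\in J}\mu_j\int_{\tau_0}^\infty\sigma_je^{-\sigma_j\tau}\,\Pr(X+v_j\in K_{\tau\sigma})\intd\tau\notag\\
&\le\sum_{j\in J}\mu_j\int_{\tau_0}^\infty\sigma_je^{-\sigma_j\tau}\,\Phi(a_j+s_j\tau)\intd\tau .\label{eq:flow}
\end{align}
The three values of $G$ that we need are
\begin{gather*}
G(-\infty)=0,\qquad G(0)=y\,\Phi(z)-\sum_{j=1}^m\mu_j\Phi(a_j),\\
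G(\infty)=\E\Big(y-\sum_{j\notin J}\mu_jL_{v_j}(X)\Big)^+\ge y-\sum_{j\notin J}\mu_j .
\end{gather*}

To evaluate the last integrals in \eqref{eq:flow}, substitute $t=s_j\tau$ and use \eqref{eq:eigen}. Then integrate by parts and apply the identity
\[
e^{-(b-a)t}\varphi(a+t)=\varphi(a)\,\varphi(b+t)/\varphi(b).
\]
With $R=\Pb/\varphi$, this gives, for $j\in J$,
\begin{align*}
\int_{-\infty}^\infty\sigma_je^{-\sigma_j\tau}\Phi(a_j+s_j\tau)\intd\tau&=\frac{\varphi(a_j)}{\varphi(b)},\\
\int_0^\infty\sigma_je^{-\sigma_j\tau}\Phi(a_j+s_j\tau)\intd\tau&=\Phi(a_j)+\varphi(a_j)R(b).
\end{align*}

\medskip\noindent\textbf{Step 4: conclusion.}
Taking $\tau_0=-\infty$ in \eqref{eq:flow} yields
\[
y\le\sum_{j\in J}\mu_j\frac{\varphi(a_j)}{\varphi(b)}+\sum_{j\notin J}\mu_j=\sum_{j=1}^m\mu_j\frac{\varphi(a_j\wedge b)}{\varphi(b)} .
\]
This proves the theorem if $b\le z$.

Suppose now that $b>z$. Taking $\tau_0=0$ in \eqref{eq:flow} and cancelling the terms $\mu_j\Phi(a_j)$ with $j\in J$, we obtain
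\[
y\,\Pb(z)\le\sum_{j\in J}\mu_j\varphi(a_j)R(b)+\sum_{j\notin J}\mu_j\Pb(a_j).
\]
The Mills ratio $R$ is decreasing, so $R(b)\le\Pb(z)/\varphi(z)$. Since $z\ge0$, we have $\varphi(a_j)\le\varphi(a_j\wedge z)$. For $j\notin J$ we have $a_j\ge b>z$, so that $\Pb(a_j)/\Pb(z)\le1=\varphi(a_j\wedge z)/\varphi(z)$. Dividing by $\Pb(z)$ gives \eqref{eq:key} with $z$ in place of $b$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ray}}
\begin{proof}
If $b\le0$, the ratio is at most $1$, and $r=0$ works. So assume that $0<b\le z$.

The function $\psi$ is finite, $\psi(0)=z$, and $\psi$ is concave by Ehrhard's inequality. Among sets of standard normal measure $\Phi(z)$, the half-space $\{\langle u,x\rangle\le z\}$ has the smallest probability under the shift $\lambda u$, by the Neyman--Pearson lemma. Hence $\psi(\lambda)\ge z-\lambda$ for $\lambda\ge0$.

If $\psi>0$ on $[0,\infty)$, then concavity forces $\psi\ge z$ there. The ratio equals $1$, and again $r=0$ works. Otherwise $\psi$ has a first zero $\lambda_0$, and $\lambda_0\ge z$. Put $r=z/\lambda_0\le1$ and $t=\lambda/\lambda_0$. Then
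\[
2\log k_z(r\lambda)=z^2\{1-(1-t)^2\},\qquad 2\log\frac{\varphi(\psi(\lambda)\wedge b)}{\varphi(b)}=b^2-(\psi(\lambda)\wedge b)^2 .
\]
For $t\le1$, concavity gives $\psi(\lambda)\wedge b\ge b(1-t)\ge0$. The second expression is then at most $b^2\{1-(1-t)^2\}\le z^2\{1-(1-t)^2\}$. For $t>1$, concavity gives $\psi(\lambda)\le z(1-t)<0$. The second expression is then at most $z^2-z^2(1-t)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid}}
\begin{proof}
Let $\pi_i$ be the measure of $g_i$. We may assume that every $c_{g_i}(\alpha)$ is finite. Taking $r=0$ in \eqref{eq:T} then shows that every $\pi_i$ is finite. Since $c_g(\alpha)=c_g(1/2)$ for $\alpha>1/2$, we may also assume that $\alpha\le1/2$. Put $z=z_\alpha\ge0$ and write $Z_i=\langle u_i,X\rangle$ with unit vectors $u_i$.

\medskip\noindent\textbf{Finitely supported measures.}
In this case the statistic equals $F(X)$, where
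\[
F=\sum_{i=1}^n\sum_\lambda w_i\,\pi_i(\{\lambda\})\,L_{\lambda u_i}.
\]
Choose $y$ such that $K=\{F\le y\}$ has measure $\Phi(z)$. Let $b\le z$ be given by Theorem~\ref{thm:key}. For this $K$ and $b$, and for each direction $u_i$, let $\psi_i$ and $r_i$ be given by Proposition~\ref{prop:ray}. Then
\[
y\le\sum_{i=1}^nw_i\int\frac{\varphi(\psi_i(\lambda)\wedge b)}{\varphi(b)}\,\pi_i(\mathrm d\lambda)
\le\sum_{i=1}^nw_i\,T_{r_i}g_i(z)\le\sum_{i=1}^nw_i\,c_{g_i}(\alpha).
\]
Since $\Pr(F(X)>y)=\alpha$, the claim follows.

\medskip\noindent\textbf{General measures.}
Restrict $\pi_i$ to $[0,m]$ and round each $\lambda$ up to a multiple of $1/m$. Call the resulting transformation $g_i^{(m)}$; it belongs to $\cL$ for large $m$. For each real $x$, the constant $C_x=\sup_{t\ge0}|k_x'(t)|$ is finite, and for all $r\in[0,1]$,
\[
\Big|T_rg_i^{(m)}(x)-\int_{[0,m]}k_x(r\lambda)\,\pi_i(\mathrm d\lambda)\Big|\le\frac{C_x\,\pi_i([0,\infty))}{m}.
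\]
Taking $r=1$ shows that $g_i^{(m)}\to g_i$ pointwise. Taking $x=z$ shows that $\limsup_mc_{g_i^{(m)}}(\alpha)\le c_{g_i}(\alpha)$. By the first case and Fatou's lemma, the statistic exceeds $\sum_iw_ic_{g_i}(\alpha)+\epsilon$ with probability at most $\alpha$, for every $\epsilon>0$. Now let $\epsilon\downarrow0$.

Finally, $P_{\mathrm{comb}}\le\alpha$ implies $S>c_g(\alpha')$ for every $\alpha'\in(\alpha,1)$. This gives the last statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\begin{proof}
Choose $r_i$ such that $U(z_\alpha)>y$, where $U(x)=\sum_iw_iT_{r_i}g_i(x)$. The function $U$ takes values in $(0,\infty]$. It is non-decreasing, and it is left-continuous by monotone convergence. Hence $U(x_0)>y$ for some $x_0<z_\alpha$.

Given $W$, the strong law for non-negative variables shows that the statistic converges to $U(W)$ as $m\to\infty$. By Fatou's lemma, the probability that it exceeds $y$ has lower limit at least $\Pr(W\ge x_0)>\alpha$. This proves the first claim.

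With a single transformation, this model has equal weights and all correlations equal to $r^2$. So $c_g(\alpha)>y$ implies that $\Pr(S>y)>\alpha$ in some equicorrelated model. By Theorem~\ref{thm:valid}, $c_g(\alpha)\le y$ implies that $\Pr(S>y)\le\alpha$ in every model. These two facts give \eqref{eq:exact}. The last claim follows from
\[
\E g(N)\le c_g(\alpha)\le e^{(z_\alpha^+)^2/2}\,\E g(N).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}
\begin{proof}
Let $z=z_\alpha<t$, so that the expectation vanishes at $r=1$. For $r<1$, put $u=(t-rz)/\sqrt{1-r^2}$. Since
\[
(t-rz)^2-(1-r^2)(t^2-z^2)=(z-rt)^2,
\]
we have $u\ge\sqrt{t^2-z^2}$. The expectation is at most $\E(N-u)^+\le\varphi(u)/u^2$. As $t\to\infty$, the supremum over $r$ is therefore at most $(1+o(1))e^{z^2/2}\varphi(t)/t^2$.

Now take $n=\lceil2\alpha/\Pb(t+1/t)\rceil$ independent scores. Their maximum exceeds $t+1/t$ with probability at least $1-e^{-2\alpha}>\alpha$. So the quantile of the average is at least $1/(nt)\sim\varphi(t)/(2e\alpha t^2)$. This is the larger quantity, because $z>2.3$ gives
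\[
2e\,\alpha\,e^{z^2/2}\le\frac{2e}{z\sqrt{2\pi}}<1 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:examples}}
\begin{proof}
(i) By \eqref{eq:T} and a change of scale,
\[
T_rg_\gamma(z)=(\gamma-1+r^2)^{-\beta/2}H(tz),\qquad t=\frac r{\sqrt{\gamma-1+r^2}} .
\]
The map $r\mapsto t$ increases from $0$ to $\gamma^{-1/2}$, and $\gamma-1+r^2=(\gamma-1)/(1-t^2)$. This gives the formula.

Let $q=H'/H$. Then $q(x)=\E V$ and $q'(x)=\operatorname{Var}V$, where $V$ has density proportional to $\lambda^{\beta-1}e^{\lambda x-\lambda^2/2}$ on $(0,\infty)$. Since $\beta>1$, integration by parts and Jensen's inequality give
\[
q-x=(\beta-1)\,\E(1/V)\ge(\beta-1)/q>0,\qquad \E V^2=\beta+xq .
\]
Thus $q'=\beta-q(q-x)\le1$, and $q(x)/x$ is strictly decreasing for $x>0$.

The logarithmic derivative of $(1-t^2)^{\beta/2}H(tz)$ has the sign of
\[
z^2\,\frac{q(tz)}{tz}-\frac\beta{1-t^2}.
\]
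This expression decreases strictly from $+\infty$ as $t$ increases from $0$. The maximizer is therefore unique and positive. It is the endpoint $\gamma^{-1/2}$ if and only if the expression is non-negative there, which is \eqref{eq:transition}. The sufficient condition follows from $q(x)>x$.

\medskip
(ii) Here $z\ge1.64$, so $k_z$ is increasing on $[0,1/2]$. For $0<r\le1$,
\[
T_rg_*(z)=r\int_{r/2}^\infty\frac{k_z(t)}{t^2}\intd t\le(1-r)\cdot2k_z(1/2)+r\,g_*(z).
\]
Also $T_0g_*(z)=2\le2k_z(1/2)$. It therefore suffices to show that $g_*(z)\ge2k_z(1/2)$. The substitution $\lambda=(1+u)/2$ gives
\[
\frac{g_*(z)}{2k_z(1/2)}=\int_0^\infty\exp\Big\{\Big(\frac z2-\frac14\Big)u-\frac{u^2}8\Big\}\frac{\mathrm du}{(1+u)^2}.
\]
On $[0,4]$ the weight $(1+u)^{-2}$ has mass $4/5$. After normalization, its first moment is $\frac54\log5-1>1$ and its second moment is $6-\frac52\log5<2$. By Jensen's inequality, the integral is at least $\frac45e^{0.57-0.25}>1$.
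\end{proof}

\subsection{Proof of Corollary~\ref{cor:hmp}}
\begin{proof}
\textbf{A majorant in $\cL$.}
We first show that, for all real $u$,
\begin{equation}\label{eq:major}
\frac1{\Pb(u)}\le1+\int_0^\infty(1+\lambda)e^{\lambda u-\lambda^2/2}\intd\lambda=2+\frac{(1+u)\Phi(u)}{\varphi(u)} .
\end{equation}
For $u\le0$, we have $\varphi(u)\le\Pb(u)$, so the middle expression is at least $1+\Phi(u)/\varphi(u)\ge1/\Pb(u)$. For $u\ge0$, the function $\varphi/\Pb-u$ is decreasing, so $\varphi(u)/\Pb(u)\le u+0.8$. Moreover $u\Phi(u)+\varphi(u)\ge u$ and $\Phi(u)+\varphi(u)\ge0.8$. Adding these two inequalities proves \eqref{eq:major}.

Let $\Lambda=x+D$ and define $g\in\cL$ by
\[
g(u)=1+\int_0^\Lambda(1+\lambda)e^{\lambda u-\lambda^2/2}\intd\lambda+(1+D)e^{\Lambda u-\Lambda^2/2}.
\]
For $u\le x$, the substitution $\lambda=\Lambda+t$ gives
\begin{align*}
\int_\Lambda^\infty(1+\lambda)e^{\lambda u-\lambda^2/2}\intd\lambda
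&\le e^{\Lambda u-\Lambda^2/2}\int_0^\infty(D^2+D+t)e^{-Dt-t^2/2}\intd t\\
&\le(1+D)e^{\Lambda u-\Lambda^2/2}.
\end{align*}
Hence $g(u)\ge1/\Pb(u)$ for $u\le x$, and $g(u)>g(x)\ge ny$ for $u>x$. It follows that $n^{-1}\sum_i1/P_i>y$ implies $n^{-1}\sum_ig(Z_i)>y$.

\medskip\noindent\textbf{Its critical value.}
Let $z=z_\alpha$. We have $1+\lambda\le(1+1/D)\lambda+1_{\{\lambda<D\}}$ and $k_z\le e^{z^2/2}$. Also, for every $r\in[0,1]$,
\[
\int_0^\Lambda\lambda\,k_z(r\lambda)\intd\lambda\le\tfrac12\Lambda^2\kappa(z).
\]
By \eqref{eq:T}, $c_g(\alpha)$ is at most the right side of \eqref{eq:hmp}. Theorem~\ref{thm:valid} now gives the first claim.

\medskip\noindent\textbf{Small levels.}
Fix $\delta\in(0,1)$ and let $\alpha\to0$. In the definition of $\kappa(z)$, the values $\ell\le(1-\delta)z$ contribute at most $e^{(1-\delta^2)z^2/2}=o(1/(\alpha z^2))$. The other values contribute at most
\[
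\frac{2}{(1-\delta)^2z^2}\int_0^\infty t\,k_z(t)\intd t\sim\frac2{(1-\delta)^2z^2\alpha}.
\]
Thus $\kappa(z)\le(2+o(1))/(\alpha z^2)$.

Take $y=(1+\epsilon)/\alpha$ with $\epsilon>0$ fixed. If $\log n=o(\log(1/\alpha))$, then $x\sim z$, $D\sim\sqrt z$ and $De^{z^2/2}=o(1/\alpha)$. So \eqref{eq:hmp} holds for small $\alpha$. Replacing $\alpha$ by $(1+\epsilon)\alpha$ shows that the harmonic mean test has size at most $(1+\epsilon)\alpha$.

The Cauchy test is covered because $\cot(\pi p)\le1/(\pi p)$ on $(0,1)$ and $\cot(\pi\alpha)\sim1/(\pi\alpha)$. For two-sided p-values, use
\[
\frac1{2\Pb(|u|)}\le\frac12\Big(\frac1{\Pb(u)}+\frac1{\Pb(-u)}\Big)
\]
and apply the one-sided result to the $2n$ scores $(\mathbf Z,-\mathbf Z)$.
\end{proof}

\end{document}
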